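\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[text={6in,9in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\acc{G_{\mathrm{acc}}}
\def\iso{G_{\mathrm{iso}}}

\begin{document}

\title[Lipschitz classification of Bedford-McMullen sets]{Contacts and the Lipschitz classification of totally disconnected Bedford-McMullen sets without empty rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two totally disconnected Bedford-McMullen sets without empty rows are Lipschitz equivalent, provided that their row counts satisfy an arithmetic condition which holds for almost all sequences. No separation condition is assumed. The complete invariant is a finite list of numbers describing how the cells of the set touch along horizontal lines. We also prove that two such sets are equivalent as soon as they have equivalent open subsets. For sets without corner contacts the criterion involves only the numbers of digits that rows have in common, and it is complete whenever the number of rows is prime.
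\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification problem}
Two sets $E$ and $F$ are \emph{Lipschitz equivalent}, written $E\sim F$, if there is a bi-Lipschitz bijection between them. For totally disconnected self-similar sets on a fixed square grid, the classification is known. Xi and Xiong \cite{XX}, extending work of Rao, Ruan and Xi \cite{RRX}, proved that the number of chosen squares is a complete invariant. The way in which the squares touch plays no role.

Bedford-McMullen sets \cite{Bed,McM} are the self-affine counterparts of these sets. To find an explicit necessary and sufficient condition for two of them to be Lipschitz equivalent is an open problem, see \cite{Ban,BK}. In this paper we give such a condition for totally disconnected sets without empty rows, under a mild restriction on the row counts.

\subsection{Relevant works}
Li, Li and Miao \cite{LLM} proved that sets with the same row counts are equivalent under a separation condition. Miao, Xi and Xiong \cite{MXX} computed the gap sequences of totally disconnected Bedford-McMullen sets, and deduced that having an empty row is a Lipschitz invariant among them. Liang, Miao and Ruan \cite{LMR} obtained the gap sequences of all Bedford-McMullen sets, and used them to distinguish sets whose usual dimensions agree.

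Rao, Yang and Zhang \cite{RYZ} showed that the multifractal spectrum of the uniform Bernoulli measure is an invariant of totally disconnected sets. Banaji and Kolossv\'ary \cite{BK} removed the topological assumption by means of intermediate dimensions. Rao, Xu and Zhang \cite{RXZ} proved that, outside a small class, equivalent sets have the same row counts up to a permutation. Yang and Zhang \cite{YZ} classified the totally disconnected sets that have uniform fibres and an empty row.

These results leave the following question open: \emph{If there is no empty row, does the way in which the cells touch affect the Lipschitz class, and if so, what are all the invariants?}

We show that it does, and that the answer depends on the size of the contact sets. The number of contacts along a horizontal line is an invariant when the contact set is very small or very large. In the intermediate range it can be changed freely. Through contacts at corners, even the number of horizontally adjacent cells can become an invariant.

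Several ingredients of the proof have earlier sources. We rearrange touching cells in the spirit of \cite{RRX,XX}. The maximal ratio argument of section~5 goes back to \cite{CP,FM} and was used for carpets in \cite{RYZ}. Blow-ups of maps between carpets that project onto an interval were studied in \cite{KOR}. Lemma~\ref{lem:ext} is a bi-Lipschitz, measure-preserving analogue of the extension theorem of Knaster and Reichbach \cite{KR}, and our use of the Schr\"oder-Bernstein theorem follows \cite{Why}.

The paper is organized as follows. Section~2 introduces slices and signatures and states the main results. In section~3 we classify slices. In section~4 we construct bi-Lipschitz maps, and in section~5 we prove that the signature is invariant. Section~6 treats sets without corner contacts, and section~7 contains further remarks.

\section{Definitions, notation and main results}

\subsection{Definitions and notation}
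Fix integers $n>m\geq2$ and put $T=\operatorname{diag}(n^{-1},m^{-1})$. A digit set $\D\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$ determines the \emph{Bedford-McMullen set} $E$, which is the nonempty compact set with $E=\bigcup_{d\in\D}T(E+d)$. Write
\[
A_j=\{i:(i,j)\in\D\},\qquad a_j=\#A_j,\qquad N=\#\D.
\]
Throughout the paper, \emph{$E$ and $F$ are totally disconnected Bedford-McMullen sets with the same $n$ and $m$ and with no empty row}, that is, all $a_j\geq1$. Objects attached to $F$ carry a prime. Note that $\D$ has no full row and no full column, and that $E$ contains points of every height $y\in[0,1]$. The \emph{mirror image} of $F$ is its reflection in the line $y=1/2$.

The \emph{row sequence} $a=(a_0,\dots,a_{m-1})$ is \emph{decomposable} if $m=m_1m_2$ with $m_1,m_2\geq2$ and there are positive numbers $p_i,q_l$ such that
\[
a_{m_2i+l}=p_iq_l\qquad(0\leq i<m_1,\ 0\leq l<m_2).
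\]
It is \emph{primitive} if it is indecomposable and $\gcd(a_0,\dots,a_{m-1})=1$. If $m$ is prime, every sequence is indecomposable.

A \emph{cell} of level $k$ is a set $T^k(E+z)$ with $z\in\Z^2$. It lies in a horizontal \emph{strip} of level $k$ and height $m^{-k}$, and it subdivides into $N$ cells of level $k+1$. A \emph{line} is a horizontal line $y=t$ with $t\in\Z[1/m]$. Its level is the least $l$ with $t\in m^{-l}\Z$. The \emph{inner lines} of a strip of level $k$ are the $m-1$ lines of level $k+1$ in its interior.

A \emph{piece} is a finite union of cells of one level, and a \emph{row} is a piece whose cells lie in one strip. The pieces we use consist of cells of one rescaled and translated copy of $E$, or of two distant copies. Every clopen subset of a piece is a piece.

A \emph{joint} is a pair of cells that lie side by side and intersect. Let $h_j$ be the number of joints in the $j$-th row of level $1$ of $E$, and let $J=\{j:0,n-1\in A_j\}$. If a row has $w$ cells and $H$ joints, then $0\leq H<w$, and its part in the $j$-th substrip has
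\begin{equation}\label{eq:rec}
a_jw\ \text{ cells}\qquad\text{and}\qquad h_jw+\mathbf 1_J(j)H\ \text{ joints}.
\end{equation}

\subsection{Slices and signatures}
For a set $A$ of digits write $K(A)=\{\sum_{i\geq1}x_in^{-i}:x_i\in A\}$. Put
\[
B=A_0\cap A_{m-1},\qquad b=\#B,\qquad
e=\#\big(n^{-1}\Z\cap K(A_0)\cap K(A_{m-1})\setminus K(B)\big).
\]
Take a piece $U$ and a line. At a large level $k$, let $X^+,X^-\subset\Z$ be the positions of the cells of $U$ just above and just below the line. Their bottoms and tops form the sets
\[
\Omega^+=n^{-k}(X^++K(A_0)),\qquad\Omega^-=n^{-k}(X^-+K(A_{m-1})).
\]
We call $(\Omega^+,\Omega^-)$ the \emph{slice} of $U$ on the line, and write $\Omega=\Omega^+\cup\Omega^-$. The \emph{contact set} is $G=\Omega^+\cap\Omega^-$. Let $\acc$ and $\iso$ be the sets of accumulation points and of isolated points of $G$. Let $\partial^\pm$ be the set of points lying both in the closure of the interior of $G$ relative to $\Omega^\pm$ and in the closure of $\Omega^\pm\setminus G$. The slice is \emph{saturated} if $G$ is infinite and $b=\min(a_0,a_{m-1})$.

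We say that $E$ is \emph{linked} if it has a joint and, on some line $y=j/m$ with $0<j<m$, one of the numbers $\#\iso$, $\#\partial^+$, $\#\partial^-$ for $E\cup(E+(1,0))$ is finite and differs from twice the same number for $E$. The \emph{class} of a row is $(w,H)$ if $E$ is linked, and $w$ otherwise.

Let $\Pi^+$ (resp.\ $\Pi^-$) be the set of points of the line shared by the bottoms (resp.\ tops) of the two cells of a joint, at any level. The \emph{marking sets} are $\partial^+$ and $\partial^-$, together with $\Pi^+$ if $E$ is linked and $h_0=0$, and $\Pi^-$ if $E$ is linked and $h_{m-1}=0$. They are finite, and their points are called \emph{marked}. The \emph{colour} of a marked point records which marking sets contain it and whether it lies in $G$.

The \emph{signature of a slice} consists of the following data.
\begin{enumerate}
\item[(S1)] The numbers $\#\acc$ and $\#\iso$, which may be $\infty$.
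\item[(S2)] If $G$ is infinite, the number $b$, and also $e$ when $b=1$.
\item[(S3)] The number of marked points of each colour.
\item[(S4)] If the slice is saturated, the number $\#(X^+\cap X^-)$.
\item[(S5)] If the slice is saturated, $E$ is linked, and either $a_0=a_{m-1}$ or $\partial^+=\partial^-=\emptyset$, the number of pairs of consecutive integers in $X^+\cap X^-$.
\end{enumerate}
When two slices are compared, (S4) and (S5) are evaluated at a common level $k$ which exceeds the levels of the line and of the given cells.

The \emph{signature of $E$} consists of the row sequence, the signatures of the slices of $E$ on the $m(m-1)$ lines of level $2$ in $0<y<1$, the information whether $E$ is linked, and, if it is, the numbers $h_j$ and the set $J$. By Lemma~\ref{lem:G} below, all of this can be read off from the first three steps of the construction of $E$.

\subsection{Results and examples}
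Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that the row sequence of $E$ is primitive. Then the following are equivalent.
\begin{enumerate}
\item $E$ and $F$ are Lipschitz equivalent.
\item Some nonempty relatively open subsets of $E$ and $F$ are Lipschitz equivalent.
\item $F$ or its mirror image has the same signature as $E$.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds for every row sequence.
\end{thm}

We say that $E$ has \emph{no corner contacts} if any two of its cells that are diagonal neighbours are disjoint. This holds under the strong separation condition, and whenever $\D$ does not contain two opposite corners of the grid. In this case the signature is much shorter, and the condition on the greatest common divisor is not needed. Write $c_j=\#(A_{j-1}\cap A_j)$ for $0<j<m$.

\begin{thm}\label{thm:corner}
Suppose that $E$ and $F$ have no corner contacts, and that the row sequence of $E$ is indecomposable, as is always the case when $m$ is prime. Then $E\sim F$ if and only if, after replacing $F$ by its mirror image if necessary, $a=a'$ and one of the following holds:
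\begin{enumerate}
\item $bc_j=b'c'_j=0$ for all $j$;
\item $b=b'\in\{1,\min(a_0,a_{m-1})\}$, and $c_j=c'_j$ for all $j$;
\item $1<b=b'<\min(a_0,a_{m-1})$, and $\{j:c_j>0\}=\{j:c'_j>0\}$.
\end{enumerate}
\end{thm}

\begin{exmp}
Let $n=18$, $m=3$ and $A_0=\{2,4,6,8\}$. Take $A_1=\{6,16\}$ for $E$ and $A_1=\{6,8\}$ for $F$. If both sets have $A_2=\{2,4,10,12\}$, then $E\sim F$. If both have $A_2=\{2,10,12,14\}$, then $E\not\sim F$. All four sets have row sequence $(4,2,4)$. They are totally disconnected, since only even columns are used and no column is full.
\end{exmp}

\begin{exmp}
Let $n=8$, $m=4$, $A_0=A_2=\{0\}$ and $A_1=\{7\}$. Take $A_3=\{1,3,4,7\}$ for $E$ and $A_3=\{1,3,5,7\}$ for $F$. Chains of intersecting cells contain at most three cells, so both sets are totally disconnected. The set $E$ is linked, while $F$ has no joint. Thus sliding one cell sideways changes the Lipschitz class.
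\end{exmp}

\begin{exmp}
Suppose that $2\leq b<\min(a_0,a_{m-1})$, $e>0$ and all $c_j>0$. Then both numbers in (S1) are infinite on every line of level $2$, and $E$ is not linked. Two such sets with primitive row sequences are equivalent if and only if $b=b'$ and their row sequences agree up to reversal.
\end{exmp}

\section{Slices of Bedford-McMullen sets}

We call $E$ and $F$ \emph{compatible} if $a=a'$, and either neither is linked, or both are linked with the same $h_j$ and $J$.

Let $S$ be a clopen subset of $\Omega^+$. For large $k$, the level-$k$ cells just above the line whose bottoms lie in $S$ form a row. We call its class the \emph{class of $S$} at level $k$, and we do the same for $\Omega^-$. For compatible $E$ and $F$, an \emph{isomorphism} of slices is a bi-Lipschitz map $\Omega\to\Omega'$ which sends $\Omega^\pm$ onto $\Omega'^{\pm}$ and preserves the class of each clopen subset of $\Omega^\pm$ at all large levels.

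\subsection{The contact set}
Rescale the slice so that $X^\pm$ are given at level $0$, and let $X^\pm_k$ be the positions at level $k$. The \emph{core} is $G_0=(X^+\cap X^-)+K(B)\subset G$. A level-$k$ interval is \emph{stacked} if its position lies in $X_k^+\cap X_k^-$. Put
\[
W^+=(X^+\setminus X^-)+K(A_0),\qquad W^-=(X^-\setminus X^+)+K(A_{m-1}).
\]

\begin{lem}\label{lem:G}
\begin{enumerate}
\item Each $x\in G\setminus G_0$ lies in $n^{-k}\Z$ for a least $k\geq0$. Call $r(x)=n^{-k}$ its size. For $k\geq1$, the points of size $n^{-k}$ lie in the stacked intervals of level $k-1$, with exactly $e$ in each.
\item If $G_0\neq\emptyset$, the distances from $x\in G\setminus G_0$ to $G_0$ and to $G\setminus\{x\}$ are comparable to $r(x)$.
\item If $G$ is infinite and $b=a_0$, then $b\geq2$, $e=0$ and $\partial^+=G_0\cap W^+$. Otherwise $\partial^+=\emptyset$. The same holds for the lower side.
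\item Marked points in $G$ belong to $G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
At each level, a point of $G$ lies in an upper and a lower interval. If $x\notin G_0$, these intervals differ at some level, so $x$ is their common endpoint. A point of size $n^{-k}$ is interior to an interval of level $k-1$, which must then be stacked. This gives (1).

The core is a union of copies of $K(B)$ in the stacked intervals of level $k$, and a point $x$ of size $n^{-k}$ is a grid point outside these copies. So its distance to $G_0$ is comparable to $n^{-k}$. Other points of comparable or larger size are far from $x$ because they are grid points, and much smaller ones are close to $G_0$. This gives (2).

If $b=a_0$, then $K(A_0)=K(B)$, so $e=0$ and $G\cap W^+$ is finite. If also $G$ is infinite, then $b\geq2$, and the two closures that define $\partial^+$ are $G_0$ and $W^+$. In the other cases, either $\Omega^+$ is finite or $G$ is nowhere dense in it. This gives (3). Finally, a marked point has upper cells on both sides, or lower cells on both sides, at all deep levels. If it lies in $G$, it therefore lies in a stacked interval at every level.
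\end{proof}

In particular, $G$ is infinite if and only if $G_0\neq\emptyset$ and $(b,e)\neq(1,0)$, and then $\acc=G_0$.

We shall use the following \emph{gluing principle}. Let $\Theta_1$ and $\Theta_2$ be sets of the form $X+K(A)$. Two of their level-$k$ cells either meet or are at distance at least $cn^{-k}$. Hence, if $x_1\in\Theta_1$ and $x_2\in\Theta_2$ are close, then some point of $\Theta_1\cap\Theta_2$ lies within $O(|x_1-x_2|)$ of both. So bi-Lipschitz maps of $\Theta_1$ and $\Theta_2$ onto sets of the same form combine to a bi-Lipschitz map, provided that they agree on the intersection and send it onto the intersection of the images.

\subsection{Blocks and an extension lemma}
Let $X\subset\Z$ be finite and let $A$ be a proper subset of $\{0,\dots,n-1\}$. We divide $nX+A$ into \emph{blocks} of $\#A$ elements each. If $\{0,n-1\}\not\subset A$, the blocks are the sets $nx+A$. Otherwise fix a digit not in $A$, and let $A^<$ and $A^>$ be the parts of $A$ below and above it. For each maximal run $x_1<\dots<x_r$ of consecutive integers in $X$, the blocks are
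\[
(nx_s+A^>)\cup(nx_{s+1}+A^<),\qquad1\leq s\leq r,\quad x_{r+1}:=x_1.
\]
Those with $s<r$ are \emph{joined}, and all other blocks are \emph{plain}. A joined block has one more pair of consecutive elements than $A$. Elements of different blocks are never consecutive.

In particular, the $j$-th subrow of a row with $w$ cells and $H$ joints splits into $w$ disjoint blocks of $a_j$ cells. Of these, $\mathbf 1_J(j)H$ have $h_j+1$ joints and the others have $h_j$ joints.

Now let $\Theta=X+K(A)$, where $s=\#A\geq2$, and let $h$ be the number of consecutive pairs in $A$. The class of a clopen subset of $\Theta$ at a large level is its number of cells, together with its number of pairs of adjacent cells if \emph{joints are counted}. We count joints only when $E$ is linked and $0,n-1\in A$. This is consistent with the definition for slices, because for $\{0,n-1\}\not\subset A$ the first number determines the second by \eqref{eq:rec}. A compact set $M\subset\Theta$ is \emph{thin} if, for some $\theta<s$, each cell of level $k$ contains $O(\theta^i)$ cells of level $k+i$ that meet $M$, uniformly in $k$.

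\begin{lem}\label{lem:ext}
Let $\Theta$ and $\Theta'$ have the same $s$, the same class, and the same $h$ if joints are counted. Let $\psi:M\to M'$ be a bi-Lipschitz bijection between thin subsets. If joints are counted and $h=0$, assume that $M$ and $M'$ contain all points where two cells touch, and that $\psi$ matches these points. Then $\psi$ extends to a class-preserving bi-Lipschitz map $\Theta\to\Theta'$.

If joints are counted, $h>0$ and $p\in M$, we may also allow $\Theta$ to have $\kappa\in\Z$ more joints than $\Theta'$. The conclusion is the same, except that clopen sets containing $p$ have $\kappa$ more joints than their images.
\end{lem}

\begin{proof}
An \emph{atom} of level $k$ is the union of the level-$(k+1)$ cells in one block. Atoms of level $k$ have diameter $O(n^{-k})$, are $cn^{-k}$-separated, and contain $s$ atoms of level $k+1$ each. Thus $\Theta$ is bi-Lipschitz equivalent to the boundary of a finite union of $s$-ary trees.

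If joints are counted, there are two kinds of atoms, plain and joined, with $h$ and $h+1$ joined children respectively. Here $s-h-1\geq1$, because $A$ is not full. If joints are not counted, we regard all atoms as being of one kind. Two unions of level-$k$ atoms have the same class exactly when they have equally many atoms of each kind. Two atoms of the same level and kind are related by a class-preserving tree isomorphism.

The map $\psi$ changes the level at which two points separate by at most some constant $C$. Fix a large integer $L$. For $k=L,2L,\dots$, partition $M$ into the nonempty sets $\Gamma=M\cap\alpha\cap\psi^{-1}(\alpha')$, where $\alpha$ and $\alpha'$ are atoms of level $k$. An atom of level $k+C$ meets at most one $\Gamma$, and likewise for the sets $\psi(\Gamma)$.

Let $N_\Gamma$ and $N'_\Gamma$ be the unions of the level-$(k+L)$ atoms that meet $\Gamma$ and $\psi(\Gamma)$. Each consists of $O(\theta^L)$ atoms. A level-$(k+C)$ atom meeting $\Gamma$ contains at least $cs^L$ atoms of level $k+L$ that miss $M$, and it contains that many of each kind if joints are counted and $h>0$. So, for $L$ large, we can add such atoms to $N_\Gamma$ and $N'_\Gamma$ until their classes agree. If $h=0$, the numbers of joined atoms agree already by the hypothesis on $\psi$. In the second statement we arrange instead that $N_\Gamma$ has $\kappa$ more joints when $p\in\Gamma$. This excess is unchanged by subdivision.

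The sets $N_\Gamma$ are disjoint at each stage, are nested, and shrink to $M$. Remove from $N_\Gamma$ and $N'_\Gamma$ the sets of the next stage. The remainders are unions of level-$(k+2L)$ atoms and have the same class, so we match them atom by atom by tree isomorphisms. We do the same outside the sets of the first stage. Together with $\psi$, this defines a bijection. Since $N_\Gamma$ and $N'_\Gamma$ each lie in one atom of level $k$, it changes the separation level of two points by at most $2L$. Every clopen set is a finite union of sets $N_\Gamma$ and of subatoms of matched atoms, so classes behave as claimed.
\end{proof}

For $s=1$ the set $\Theta$ is finite, and the first statement holds trivially for any subsets $M$ and $M'$.

\subsection{Classification of slices}

\begin{prop}\label{prop:slice}
Let $E$ and $F$ be compatible. Two slices in which $\Omega^\pm$ and $\Omega'^{\pm}$ have the same classes are isomorphic if and only if they have the same signature.
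\end{prop}

\begin{proof}
\textbf{Necessity.} The sets $\acc$, $\iso$ and $\partial^\pm$ are defined topologically. When $\Pi^\pm$ is a marking set, the number of joints in a clopen set is the number of its points in $\Pi^\pm$. So (S1) and (S3) are invariant. If $G$ is infinite, its Hausdorff dimension is $\log b/\log n$. If moreover $b=1$, the largest $n^{-k}$-separated subset of $G$ has $ek\,\#\acc+O(1)$ points. So (S2) is invariant.

Let the slice be saturated, say with $b=a_0$. Counting cells defines a measure on $\Omega^+$, and the measure of $G$ determines (S4). For (S5), choose a clopen set $S\subset\Omega$ with $\partial^+\subset S$ and $S\cap\Omega^-\subset G_0$. We take $S=\emptyset$ if $\partial^+=\emptyset$. If $a_0=a_{m-1}$, a small neighbourhood of $\partial^+$ will do. Then $G_0\setminus S$ is clopen in $\Omega^+$, and $G_0\cap S$ is clopen in $\Omega^-$. At large levels, the number in (S5) is the sum of their numbers of joints, so it is invariant. By \eqref{eq:rec} it is then invariant at every level allowed in its definition.

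\medskip
\textbf{Sufficiency for unsaturated slices.} Let $M$ be the union of $G$ and the marked points. Either $M$ is finite, or $b<\min(a_0,a_{m-1})$ and $M\cap\Omega^\pm$ is thin by Lemma~\ref{lem:G}. It suffices to find a bi-Lipschitz map $\psi:M\to M'$ that respects $G$ and the colours. We then apply Lemma~\ref{lem:ext} to $\Omega^+$ and $\Omega^-$, and glue.

If $G$ is finite, $\psi$ exists by (S1) and (S3). Let $G$ be infinite, so that $b=b'$. We first define $\psi$ on the core. For $b=1$ the core is finite, and (S1) and (S3) apply again. For $b\geq2$, the core is equivalent to the boundary of a finite union of $b$-ary trees. The number of trees is irrelevant: the complement of a point in one boundary is a sequence of cylinders, $b-1$ of each level, and further cylinders are absorbed by shifting this sequence. Finitely many points can then be sent to prescribed points by permuting small cylinders and applying tree isometries. This gives $\psi:G_0\to G_0'$, respecting the colours.

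Marked points outside $G$ are matched by colour. If $\iso$ is finite, we match it with $\iso'$ arbitrarily. Otherwise $e,e'>0$. Choose for each $x\in\iso$ a point $x^*\in G_0$ within $O(r(x))$ of it. By Lemma~\ref{lem:G}(2),
\[
|x-\tilde x|\asymp|x^*-\tilde x^*|+r(x)+r(\tilde x)\qquad(x\neq\tilde x).
\]
So we need a bijection $\beta:\iso\to\iso'$ with
\begin{equation}\label{eq:beta}
r(\beta x)\asymp r(x),\qquad|(\beta x)^*-\psi(x^*)|=O(r(x)).
\end{equation}
If $b=1$, list the points attached to each core point by decreasing size. The $i$-th has size comparable to $n^{-i/e}$, and $e=e'$, so we match the lists in order. If $b\geq2$, a stacked interval of level $k$ in the second slice contains $\psi(x^*)$ for boundedly many $x$ of size $n^{-k}$, and it contains $e'b^{C-1}$ points of size $n^{-k-C}$. For large $C$ this gives an injection satisfying \eqref{eq:beta}. There is a similar injection in the other direction. The Schr\"oder-Bernstein construction yields a bijection made of parts of these two injections, and it satisfies \eqref{eq:beta}.

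\medskip
\textbf{Sufficiency for saturated slices.} Say $b=a_0$. Then $\Omega^+=G_0\cup W^+$ and $G_0\cap W^+=\partial^+$. The marked points and the isolated points of $G$ form a finite set. Let $\psi$ match its marked points by colour, and let it send $\iso$ onto $\iso'$.

We apply Lemma~\ref{lem:ext} separately to $G_0$ and $W^+$. Their numbers of cells agree with those of $G_0'$ and $W'^{+}$ by (S4). Suppose that joints are counted. The joints of $\Omega^+$ are those of $G_0$, those of $W^+$, and one for each point of $\partial^+$. If $h_0=0$, the joints of $G_0$ and $W^+$ are identified by their colours. If $h_0>0$ and (S5) is present, their numbers agree with those in the second slice. If $h_0>0$ and (S5) is absent, then $a_0<a_{m-1}$ and there is a point $p\in\partial^+$. We then use the second part of the lemma at $p$, with opposite values of $\kappa$ for $G_0$ and $W^+$. In all cases, gluing gives a class-preserving bi-Lipschitz map $\Omega^+\to\Omega'^{+}$ which respects $G$ and the colours.

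If $a_0<a_{m-1}$, then $G$ and the marked points form a thin subset of $\Omega^-$, and Lemma~\ref{lem:ext} extends the map to $\Omega^-$. If $a_0=a_{m-1}$, the map already preserves classes on $G_0$, and we extend it to $W^-$ as we did for $W^+$. A last gluing completes the proof.
\end{proof}

\subsection{Slices of rows}
Consider a row with $w$ cells and $H$ joints, and its $j$-th inner line. By Lemma~\ref{lem:G}, the entry (S2), saturation, and the finiteness of the numbers in (S1) do not depend on the row. Each finite number in (S1), (S3), (S4) and (S5) has the form
\begin{equation}\label{eq:lin}
w\sigma+H\tau,\qquad\sigma\in\Z,\quad\tau\in\{0,1\},
\end{equation}
where $\sigma$ and $\tau$ do not depend on the row.

Indeed, the slice consists of $w$ translates of the slice of one cell, and a joint at most merges an endpoint of one translate with an endpoint of the next. Endpoints of a single translate are never marked, and they lie in its contact set only as points of the core. Core points enter a finite count in (S1) only when $b=1$. In that case at most one of the two merged points is in the core, and it keeps its type. So a joint adds $0$ or $1$ to each count, and it adds $0$ to $\#\acc$.

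Thus $E$ is linked exactly when it has a joint and $\tau=1$ for one of the finite numbers $\#\iso$, $\#\partial^\pm$. If $E$ is not linked, the signatures of the slices of a row depend only on $w$.

Call a class \emph{exceptional} if $E$ is linked, all $h_i$ are positive, and $H=0$. The class of a block is never exceptional.

\begin{lem}\label{lem:rows}
Let $E$ and $F$ be compatible. Suppose that some rows of $E$ and $F$ of the same class, containing a joint if $E$ is linked, have isomorphic slices on all inner lines. If $E$ is linked and some $h_i=0$, suppose that there is also such a pair of rows without joints. Then
\begin{enumerate}
\item[(R)] any two rows of $E$ and $F$ of the same non-exceptional class have isomorphic slices on all inner lines.
\end{enumerate}
\end{lem}

\begin{proof}
We compare signatures and use Proposition~\ref{prop:slice}. If $E$ is not linked, we divide the counts by $w$. If it is linked, an equality $w\sigma+H\tau=w\sigma'+H\tau'$ with $0<H<w$ forces $\sigma=\sigma'$ and $\tau=\tau'$. So (S1)--(S4) agree for all rows of equal class. By \eqref{eq:lin} for $\#\partial^\pm$, the entry (S5) on a given line is present for all rows, for none, or exactly for the rows without joints. In the first case the same argument applies. In the last case, either these rows are exceptional, or the second pair gives $\sigma=\sigma'$.
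\end{proof}

\section{Construction of bi-Lipschitz maps}

Each level-$k$ cell lies in a rectangle $T^k([0,1]^2+z)$. A \emph{cluster} of level $k$ of a piece is its part in one connected component of the union of these rectangles. Miao, Xi and Xiong \cite{MXX} proved that, for a totally disconnected Bedford-McMullen set, there is $M_0$ such that every cluster of every level has at most $M_0$ cells (see also \cite[Section~2]{RYZ}). Distinct clusters of level $k$ are at distance at least $n^{-k}$. Disjoint cells of level $k$ are at distance at least $\delta n^{-k}$, for a constant $\delta>0$.

In the rest of this section, $E$ and $F$ are compatible and satisfy (R). Pieces of $E$ and $F$ have the \emph{same profile} if their rows have the same class in every strip of every large level, and their slices are isomorphic on every line. This relation is preserved under disjoint unions.

An isomorphism $\varphi$ of slices is \emph{$(\Lambda,k)$-regular} if
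\[
|\varphi(x)-\varphi(\tilde x)|\leq\Lambda|x-\tilde x|\qquad\text{whenever }|x-\tilde x|\leq n^{-k}/\Lambda,
\]
and the same holds for $\varphi^{-1}$. This property survives restriction and an increase of $\Lambda$ or $k$. It also survives unions of parts that are more than $n^{-k}/\Lambda$ apart on both sides.

\begin{lem}\label{lem:deep}
There is $\Lambda_0$ such that two level-$k$ rows of the same class have $(\Lambda_0,l)$-regularly isomorphic slices on every line of level $l\geq k+2$ inside their strip. If the rows are blocks, this also holds for $l=k+1$.
\end{lem}

\begin{proof}
Up to rescaling and translation, blocks have finitely many shapes, so the second statement follows from (R). For the first, subdivide both rows to level $l-2$. By \eqref{eq:rec}, their classes still agree. In the strip of level $l-1$ that contains the line, split them into blocks and match the blocks by class. Distinct blocks are at least $\delta n^{-l}$ apart, so the union of the isomorphisms is regular.
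\end{proof}

\subsection{Cuts, collars and middles}
Since no column is full, there are digits $j_0\notin J$ and $j_1\notin J'$. Let $(\alpha,\beta)$ be the open interval of heights that begin with the digits $j_0j_1$. We call it the \emph{zone}, and every strip has its own rescaled zone. Cells of $E$, or of $F$, that lie side by side do not meet in the zone of their strip.

A \emph{cut} of $E$ is a clopen set $Z$ with
\[
E\cap\{y\leq\alpha\}\subset Z\subset\{y<\beta\}.
\]
Cuts exist because $E$ is compact and totally disconnected. Given a cut, each row $P$ is the disjoint union of $P^\downarrow$, formed by the copies of $Z$ in its cells, and $P^\uparrow$, formed by the copies of $E\setminus Z$. Below the zone, $P^\downarrow$ coincides with $P$, and above the zone it is empty. Within the zone it consists of $w$ disjoint copies of $Z$. The set $P^\uparrow$ has a similar description.

Let $U$ be a union of level-$k$ cells and let $L\geq k+3$. Take a line of level at most $k+1$ and a clopen subset $S$ of the slice $\Omega$ of $U$. Assume that every bottom or top of a level-$(L-2)$ cell on this line lies in $S$ or misses $S$. Let $P_+$ and $P_-$ be the rows of level-$L$ cells just above and below the line whose bottoms and tops lie in $S$. The \emph{collar} of $S$ is
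\[
\N(S)=P_+^\downarrow\cup P_-^\uparrow.
\]
For a block $P$ of $U$ in a strip of level $k+1$, the \emph{middle} $\M(P)$ is obtained from $P$ by removing $Q^\downarrow$ for its lowest level-$L$ row $Q$, and $Q^\uparrow$ for its highest level-$L$ row $Q$.

If every slice on a line of level at most $k+1$ is partitioned into such sets $S$, then the collars and the middles form a clopen partition of $U$. Indeed, distinct blocks are disjoint. Also, level-$L$ cells that come from different sets $S$ have different parents. They could lie side by side only if their bottoms, or tops, touched, which is impossible.

Suppose that $S$ and $S'$ both satisfy the assumption above and correspond under an isomorphism. By \eqref{eq:rec}, their classes agree already at level $L-1$. So Lemma~\ref{lem:deep} applies to all lines inside the two level-$L$ strips of their collars.

\begin{lem}\label{lem:cut}
There are cuts $Z$ of $E$ and $Z'$ of $F$ which have the same profile within the zone, and whose complements also have the same profile within the zone.
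\end{lem}

\begin{proof}
Let $Z$ be any cut of $E$. It is a union of level-$k$ cells for some $k\geq2$. We form collars and middles in $F$ using an arbitrary cut $Z_0$ of $F$.

On each line of level at most $k+1$, let $S$ be the slice of $Z$. If the line is in the zone, its level is at least $3$. We then let $S'$ be the image of $S$ under an isomorphism between the slices of $E$ and $F$, given by Lemma~\ref{lem:deep}. Otherwise $S$ is the whole slice or is empty, and we choose $S'$ accordingly. In each strip of level $k+1$, the rows of $Z$ and $E\setminus Z$ together have as many blocks of each class as the row of $F$. Select blocks of $F$ that match those of $Z$. For a large $L$, let $Z'$ be the union of the collars $\N(S')$ and the middles of the selected blocks. Then $Z'$ is clopen, and $F\setminus Z'$ arises in the same way from $E\setminus Z$. So it suffices to compare $Z$ with $Z'$.

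On the lines of level at most $k+1$ in the zone, the slices are isomorphic by construction. In a strip of level $k+1$, away from its two extreme strips of level $L$, the set $Z'$ coincides with the union of the selected blocks, and Lemma~\ref{lem:deep} applies. In an extreme strip we have $Z'=P_1^\downarrow\cup P_2^\uparrow$, where $P_1$ and $P_2$ are subrows of level-$(L-1)$ rows of the same class as the row of $Z$. Outside the zone of this strip, $Z'$ coincides with $P_1$ or $P_2$. Within that zone, it consists of $w$ copies of $Z_0$ and $w$ copies of $F\setminus Z_0$, while $Z$ consists of $w$ disjoint copies of $E$. In both cases Lemma~\ref{lem:deep} gives the same profile.

Finally, $Z'$ and $F\setminus Z'$ have as many cells as $Z$ and $E\setminus Z$ in every deep strip. So they occupy the same heights, and $Z'$ is a cut.
\end{proof}

From now on we use these cuts. Fix $K_0\geq2$ so large that both are unions of level-$K_0$ cells and that the classes in Lemma~\ref{lem:cut} agree at level $K_0$.

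\subsection{The recursive construction}

\begin{prop}\label{prop:build}
Pieces of $E$ and $F$ with the same profile are Lipschitz equivalent, by a map that preserves heights.
\end{prop}

\begin{proof}
Say that $U$ and $V$ are \emph{$(\Lambda,k)$-matched} if they are unions of level-$k$ cells, their rows have the same class in each strip of level $k$, and their slices are $(\Lambda,k)$-regularly isomorphic on each line of level at most $k+1$. The given pieces are $(\Lambda,k_0)$-matched for some $k_0$ and all large $\Lambda$.

\medskip
\textbf{Claim.} \emph{For every large $\Lambda$ there is $\Delta\geq1$ with the following property. Any $(\Lambda,k)$-matched pair can be partitioned into $(\Lambda,k+\Delta)$-matched pairs, each member of which lies in one cluster of level $k$.}

\medskip
Take $L=k+L_0$, where $L_0\geq3$ and $n^{L_0-2}>\Lambda$, and put $\Delta=L_0+K_0$. On each line of level at most $k+1$, let $\varphi$ be the given isomorphism. Partition $\Omega$ into the nonempty sets $S=\Omega\cap Q\cap\varphi^{-1}(Q')$, where $Q$ and $Q'$ are level-$k$ clusters of $U$ and $V$. By regularity, points at distance less than $n^{-k}/\Lambda$ lie in the same $S$, and likewise for the sets $\varphi(S)$. So the collars are defined, and we pair $\N(S)$ with $\N(\varphi(S))$. In each strip of level $k+1$ we match the blocks of $U$ and $V$ by class, and we pair their middles. Each of these sets lies in one cluster of level $k$ and is a union of cells of level $k+\Delta$.

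The paired sets have the same classes at level $k+\Delta$, by \eqref{eq:rec}, Lemma~\ref{lem:cut} and the description of $P^\downarrow$ and $P^\uparrow$. Consider a line of level at most $k+\Delta+1$ that meets such a pair. There are three cases.
\begin{itemize}
\item The line has level at most $k+1$. Then the pair consists of collars, and we restrict $\varphi$.
\item The line lies in the zone of a level-$L$ row that has been cut. Then the two slices consist of equally many disjoint copies of slices of $Z$ and $Z'$, or of their complements, on a line of level at most $K_0+1$. We use one of finitely many isomorphisms from Lemma~\ref{lem:cut} on each copy. The copies are at least $\delta n^{-k-\Delta}$ apart.
\item Otherwise the slices are whole slices of rows to which Lemma~\ref{lem:deep} applies.
\end{itemize}
In the first case the isomorphism is $(\Lambda,k+\Delta)$-regular. In the other two it is $(\Lambda_1,k+\Delta)$-regular, with $\Lambda_1$ independent of $\Lambda$ and $L$. This proves the claim for $\Lambda\geq\Lambda_1$.

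Apply the claim repeatedly, at the levels $k_s=k_0+s\Delta$. We obtain nested clopen partitions of the two pieces, with compatible bijections between them and with diameters tending to $0$. They define a bijection $f$. Matched sets occupy the same heights, so $f$ preserves heights. Suppose that two points lie in one set at stage $s$ and in different sets at stage $s+1$. Their horizontal distance is $O(n^{-k_{s-1}})$, and their distance is at least $\delta n^{-k_{s+1}}$. The same bounds hold for their images. Hence $f$ is bi-Lipschitz.
\end{proof}

\begin{prop}\label{prop:suff}
If $E$ and $F$ are compatible and satisfy \textup{(R)}, then $E\sim F$.
\end{prop}

\begin{proof}
The rows of $E$ and $F$ have the same classes by \eqref{eq:rec}. Their slices are isomorphic on the lines $y=0$ and $y=1$ by Proposition~\ref{prop:slice}, and on the lines of level at least $2$ by Lemma~\ref{lem:deep}. If the class of a single cell is not exceptional, (R) covers the lines of level $1$, and Proposition~\ref{prop:build} applies.

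Otherwise $E$ is linked and $h_0>0$. Form collars and middles with $k=0$ and $L=3$, using whole slices. Let $\M$ and $\M'$ be the middles of the lowest level-$1$ rows of $E$ and $F$. As in the last proof, $\M$ and $\M'$ have the same profile. So do $E\setminus\M$ and $F\setminus\M'$, except possibly for their slices on the lines of level $1$. Put
\[
E^*=(E\setminus\M)\cup\big(T^{-1}\M+(2,0)\big),
\]
and define $F^*$ in the same way. Since $\M$ and $\M'$ are clopen, $E\sim E^*$ and $F\sim F^*$. On the lines of level $1$, the slices of $E^*$ and $F^*$ are those of rows of class $(1+a_0,h_0)$, which is not exceptional. So $E^*$ and $F^*$ have the same profile, and $E^*\sim F^*$.
\end{proof}

\section{Invariance of the signature}

For distinct points $z,\tilde z$ of a piece, let $k(z,\tilde z)$ be the largest level at which they lie in one cluster. We set it to $0$ if there is no such nonnegative level. Writing $y(z)$ for the height of $z$, the bound on clusters gives
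\begin{equation}\label{eq:metric}
|z-\tilde z|\asymp\max\big\{n^{-k(z,\tilde z)},\,|y(z)-y(\tilde z)|\big\}.
\end{equation}
A homeomorphism $\phi:U\to V$ between pieces is \emph{fibred} if it changes $k(\cdot,\cdot)$ by a bounded amount and $y\circ\phi=g\circ y$ for a bi-Lipschitz map $g$ on an interval.

\begin{lem}\label{lem:fibred}
Let $f$ be a bi-Lipschitz map from a nonempty clopen subset of $E$ onto a clopen subset of $F$. Then $N=N'$. For all large $k$, every level-$k$ cluster $U$ in the domain admits a fibred map onto $f(U)$.
\end{lem}

\begin{proof}
A cell has points at all heights of its strip. So any two points of a level-$k$ cluster are joined inside it by a chain with steps at most $2n^{-k}$. Hence, for some $C$ and all large $k$, both $f$ and $f^{-1}$ map each cluster of level $k$ into a cluster of level $k-C$. The numbers of level-$k$ clusters are comparable to $N^k$ and $N'^k$, so $N=N'$.

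It also follows that $f(U)$ is a union of clusters of level $k+C$ inside one cluster of level $k-C$. Apply $T^{-k}$ and integer translations to $U$ and $f(U)$. Only finitely many pairs $(\hat U,\hat V)$ arise. If $k$ is large, each pair that occurs at level $k$ occurs at infinitely many levels.

For such a pair, the rescaled maps $\hat U\to\hat V$ change $k(\cdot,\cdot)$ by a uniformly bounded amount. So a subsequence converges uniformly, together with the inverses, to a homeomorphism $\phi$ with the same property. If $\Lambda$ is a Lipschitz constant of $f$, then on $U$ we have
\[
|y(fz)-y(f\tilde z)|\leq\Lambda\big(|y(z)-y(\tilde z)|+M_0n^{-k}\big),
\]
and a similar bound holds for $f^{-1}$. After rescaling, the error is $O((m/n)^k)$, which tends to $0$. So $\phi$ is fibred.
\end{proof}

Let $\mu$ be the measure on a piece which gives each level-$k$ cell a copy of the uniform Bernoulli measure, with mass $N^{-k}$. Horizontal lines have measure zero.

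\begin{lem}\label{lem:height}
In the situation of Lemma~\ref{lem:fibred}, suppose that $a$ is indecomposable. After replacing $F$ by its mirror image if necessary, the following holds. We have $a=a'$, and there are rows $U$ of $E$ and $V$ of $F$ in the strip $0\leq y\leq1$, a height-preserving bi-Lipschitz map $\phi:U\to V$, and $\lambda>0$, such that $\mu(\phi(S))=\lambda\mu(S)$ for all Borel sets $S\subset U$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Take a fibred map $\phi$. As $S$ runs over the clusters of large level in its domain, the ratio $\mu(\phi(S))/\mu(S)$ takes finitely many values, because the rescaled pairs do. The ratio of a cluster is an average of the ratios of its subclusters. So it is constant, say $\lambda$, on all subclusters of a cluster where it is largest.

Choose a point of this cluster at whose height $g$ is differentiable. Rescale $\phi$ on the clusters containing that point, and pass to a limit as in Lemma~\ref{lem:fibred}. The image of a fixed clopen set is eventually constant along the subsequence. We obtain a fibred map $\phi:U\to V$ which multiplies $\mu$ by $\lambda$, and for which $g(y)=uy+v$ is affine. After reflecting $F$, we may assume that $u>0$.

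\medskip
\textbf{Step 2.} The set $E$ has a cluster that misses the boundary of the unit square. This is the component separation condition, see \cite[Section~6.1]{LMR}. The copies of this cluster in the cells of $U$ are clopen in $U$. Take two copies in consecutive strips of level $k$. Their greatest heights differ by $m^{-k}$, and the greatest heights of their images lie in $\Z[1/m]$. Hence $u,v\in\Z[1/m]$. By symmetry, $1/u\in\Z[1/m]$.

\medskip
\textbf{Step 3.} We show that $u$ is a power of $m$. Put $\theta=a_0/a_{m-1}$. For $t=im^{-l}$ with $i,l\in\Z$ and $m\nmid i$, put $\rho(t)=\theta^{-l}a_i/a_{i-1}$, with indices taken modulo $m$. Then $\rho(mt)=\theta\rho(t)$, and $\rho(t+1)=\rho(t)$ for $t\notin\Z$.

Let $\pi$ and $\pi'$ be the projections of $\mu$ from $U$ and $V$ to the $y$-axis. For $t\in\Z[1/m]$ in a suitable small interval, and for large $k$,
\[
\frac{\pi[t,t+m^{-k}]}{\pi[t-m^{-k},t]}=\theta^k\rho(t),\qquad
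\frac{\pi'[g(t),g(t)+um^{-k}]}{\pi'[g(t)-um^{-k},g(t)]}=\gamma\,\theta'^k\rho'(g(t)),
\]
where $\gamma>0$ depends only on $u$ and $F$. The two ratios are equal. So $\theta=\theta'$ and $\rho(t)=\gamma\rho'(ut+v)$ on this interval. Apply this to $t_1+m^{-k}t$, with $t_1$ fixed in the interval and $k$ large. We get
\[
\rho(t)=\gamma\rho'(ut)\qquad\text{for all }t\in\Z[1/m]\setminus\{0\}.
\]
After multiplying $u$ by a power of $m$ and changing $\gamma$, we may assume here that $u$ is an integer not divisible by $m$. Suppose that $u>1$. All prime factors of $u$ divide $m$, so $d=\gcd(u,m)$ satisfies $1<d<m$. The function $\rho'$ has period $m$ outside $m\Z$, so $\rho$ has period $m/u$ outside $(m/u)\Z$. Since $\Z\cap(m/u)\Z=(m/d)\Z$, the ratio $a_i/a_{i-1}$ depends only on $i$ modulo $m/d$, as long as $m/d$ does not divide $i$. This means that $a$ is decomposable, a contradiction.

\medskip
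\textbf{Step 4.} Apply a power of $T$ and a vertical translation to $V$, which changes $\lambda$ only. We may then assume that $\phi$ preserves heights. It is bi-Lipschitz by \eqref{eq:metric}. Restrict it to the closure of the part of $U$ inside one open strip of large level, and rescale. This gives the rows in the statement. Comparing the measures of the substrips gives $a_j/N=a'_j/N'$, so $a=a'$.
\end{proof}

Note that $\phi$ can be restricted in the same way to any substrip. For a clopen set $S$, the image $\phi(S)$ has $\lambda$ times as many cells as $S$ in every deep strip. Moreover, $\Omega^+$ and $\Omega^-$ are the sets of points of a line that are limits from above and from below. So $\phi$ maps slices to slices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(1)\Rightarrow(2)$ is trivial. Assume (3), after reflecting $F$ if necessary. Then $E$ and $F$ are compatible. Their slices on the lines of level $2$ are the slices, on inner lines, of rows with $a_i$ cells and $h_i$ joints. By Proposition~\ref{prop:slice}, the hypotheses of Lemma~\ref{lem:rows} hold. So $E\sim F$ by Proposition~\ref{prop:suff}. No assumption on $a$ was used.

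Now assume (2). We may take the open sets to be clopen. Let $\phi$ and $\lambda$ be as in Lemma~\ref{lem:height}.

We first show that $\lambda=1$. A block in the $i$-th subrow of $U$ is clopen in that subrow. So its image is a union of cells of some level $k+1$. Counting the cells of the image in each strip of that level, we find that $\lambda a_ia_{j_1}\cdots a_{j_k}$ is an integer for all $j_1,\dots,j_k$. This holds for every $i$, and $\gcd(a_0,\dots,a_{m-1})=1$. Hence $\lambda$ is an integer. By symmetry so is $1/\lambda$, and $\lambda=1$.

Let $S$ be clopen in $U$ or in a subrow of $U$. In a deep strip meeting $S$, the sets $S$ and $\phi(S)$ have the same number $w$ of cells, and they have $H$ and $H'$ joints. The numbers $\#\iso$ and $\#\partial^\pm$ on the inner lines are preserved by $\phi$. For each of them that is finite, \eqref{eq:lin} and the bounds $0\leq H,H'<w$ give
\begin{equation}\label{eq:H}
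H\tau=H'\tau'.
\end{equation}
If $E$ is linked, choose a count with $\tau=1$ and a strip with $H>0$. Then $\tau'=1$ and $H'>0$, so $F$ is linked. The converse is symmetric. In the linked case, \eqref{eq:H} now gives $H=H'$ for all $S$ and all deep strips. Apply this to the subrows of a row with $0<H<w$. By \eqref{eq:rec} and division with remainder, $h_j=h'_j$ for all $j$, and $J=J'$.

Thus $E$ and $F$ are compatible, and $\phi$ preserves the classes of clopen sets in all deep strips. Every clopen subset of $\Omega^\pm$ is the trace of a clopen subset of $U$. So $\phi$ restricts to isomorphisms of slices. This provides the first pair of rows in Lemma~\ref{lem:rows}. If $E$ is linked and $h_i=0$, let $S$ be a plain block in the $i$-th subrow of $U$. In the strips with digits $ii\cdots i$ it has no joints, so $S$ and $\phi(S)$ provide the second pair. Hence (R) holds. Rows of class $(a_i,h_i)$ are not exceptional, so the slices of $E$ and $F$ on the lines of level $2$ are isomorphic. By Proposition~\ref{prop:slice}, the signatures agree.
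\end{proof}

\section{Application to sets without corner contacts}

Suppose that $E$ has no corner contacts. Points of $G\setminus G_0$ and of $\partial^\pm$ are common points of diagonal neighbours. So every slice has $G=G_0$ and $\partial^\pm=\emptyset$, and $E$ is not linked. On the $j$-th inner line of a row with $w$ cells, the contact set consists of $wc_j$ copies of $K(B)$. These are distinct points when $b=1$. Consequently, for two such sets with $a=a'$, equality of signatures means exactly that one of the three conditions of Theorem~\ref{thm:corner} holds.

When the $a_j$ have a common divisor, the proof that $\lambda=1$ breaks down. We replace it by a global invariant, which behaves like an Euler characteristic.

\begin{lem}\label{lem:chi}
Suppose that $E$ and $F$ have no corner contacts, that $a=a'$ with all $a_j\geq2$, and that $b=b'=1$. If $E\sim F$, then $\sum_jc_j=\sum_jc'_j$.
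\end{lem}

\begin{proof}
For a piece $U$ and $t\in\R$, let $\nu(t)$ be the number of points of $U$ at height $t$ that are limits both from above and from below. It is finite for $t\in\Z[1/m]$. For other $t$ it is $0$ or $\infty$, because all $a_j\geq2$. Define
\[
\zeta_U(s)=\sum_{t:\ 0<\nu(t)<\infty}\nu(t)^{-s}.
\]
Suppose that $U$ is a union of level-$k$ cells, with $w_i$ of them in the $i$-th strip. For large real $s$, omitting the terms with zero base, we have
\[
\zeta_U(s)=\sum_{i}\nu(im^{-k})^{-s}+\Big(\sum_iw_i^{-s}\Big)\frac{\sum_jc_j^{-s}}{1-\sum_ja_j^{-s}}.
\]
The right side is meromorphic in the plane, and its value at $s=-1$ is
\[
\chi(U)=\sum_i\nu(im^{-k})+\Big(\sum_iw_i\Big)\frac{\sum_jc_j}{1-N}.
\]
This formula shows that $\chi$ is additive over disjoint pieces. On the other hand, a fibred map preserves the family of numbers $\nu(t)$, hence $\zeta_U$, hence $\chi$. Let $f:E\to F$ be bi-Lipschitz. By Lemma~\ref{lem:fibred}, $\chi(U)=\chi(f(U))$ for all clusters $U$ of a large level. Summing over them gives $\chi(E)=\chi(F)$. Since $\chi(E)=\sum_jc_j/(1-N)$, the lemma follows.
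\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
By Theorem~\ref{thm:main} and the remarks above, the conditions are sufficient, and they are necessary when $a$ is primitive. So let $E\sim F$ and $\gcd(a_0,\dots,a_{m-1})\geq2$. Take $\phi:U\to V$ from Lemma~\ref{lem:height}. The rows $U$ and $V$ have $w$ and $\lambda w$ cells.

Comparing contact sets on the inner lines, we see that $bc_j>0$ if and only if $b'c'_j>0$. If this never happens, then (1) holds. Otherwise $b=b'$, by comparing Hausdorff dimensions. If $1<b<\min(a_0,a_{m-1})$, then (3) holds.

If $b=\min(a_0,a_{m-1})$, say $b=a_0$, the contact set is clopen in $\Omega^+$. The map $\phi$ multiplies its number of cells by $\lambda$. So $\lambda wc_j=\lambda wc'_j$, and (2) holds. If $b=1$, counting points gives $wc_j=\lambda wc'_j$. Then $\lambda=1$ by Lemma~\ref{lem:chi}, and (2) holds again.
\end{proof}

\section{Further remarks}

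\subsection{The condition on the row sequence}
Almost all row sequences are primitive. For a given factorization of $m$, a decomposable sequence is determined by at most $m/2+1$ of its entries. The proportion of sequences in $\{1,\dots,n-1\}^m$ with a common divisor is at most $\sum_{d\geq2}d^{-m}$. So the proportion of primitive sequences tends to $1$ as $m\to\infty$.

Some condition is needed. Let $E$ and $F$ be strongly separated, with row sequences $(2,4,2,4)$ and $(2,2,4,4)$. The distance between two points is comparable to the larger of their height difference and $n^{-k}$, where $k$ is the length of the common prefix of their codings. Write heights in base $2$. The number of branches at each level is decided by the second digit of a pair in $E$, and by the first digit in $F$. Doubling heights therefore identifies each half of $E$ with $F$. Since all the row counts are even, $F$ is equivalent to a product with a binary Cantor set, and hence to two disjoint copies of itself. Thus $E\sim F$, although the signatures differ.

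\subsection{Remaining cases}
Among totally disconnected sets without empty rows, two families remain. One consists of the sets with decomposable row sequences. The other consists of the pairs in which corner contacts occur and the row counts have a common divisor. For both, equality of signatures is still sufficient, but we do not give a necessary and sufficient condition. The results above do not cover sets with nontrivial connected components, for which the cuts of section~4 need not exist.

\end{document}
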